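\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sS}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}
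\title{The Mackey--Arens theorem for abelian groups characterizes nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a class of maximally almost periodic abelian groups which contains the circle and is stable under subgroups and products. We show that every group in $\cG$ has a Mackey topology in $\cG$ if and only if continuous characters can be extended from arbitrary subgroups. If this is the case and $\cG$ contains the space of rapidly decreasing sequences, then every metrizable group in $\cG$ is locally quasi-convex and carries its Mackey topology. If $\cG$ is also stable under coverings, then these groups are nuclear.

Among the classes of locally quasi-convex groups which are stable under coverings and generated by metrizable groups, the nuclear groups form the largest one in which the Mackey--Arens theorem is true. The main step is a converse of Banaszczyk's extension theorem for metrizable abelian groups.
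\end{abstract}

\maketitle

\section{Introduction and Notation}

Two facts about the Mackey topology are basic in the duality theory of locally convex spaces. The first is the Mackey--Arens theorem: among the locally convex topologies with a given dual there is a finest one. The second is that a metrizable locally convex space already carries this finest topology. This article is concerned with the classes of abelian topological groups in which such a theory is possible.

All groups are abelian, and group topologies are Hausdorff unless the contrary is stated. We put $\T=\R/\Z$ and $\T_+=[-\frac14,\frac14]+\Z$, and we write $G^\wedge$ for the group of continuous characters $G\to\T$. The group $G$ is {\bf maximally almost periodic} if $G^\wedge$ separates its points. For $V\subseteq G$ and $K\subseteq G^\wedge$ let
$$V^\triangleright=\{\chi\in G^\wedge:\ \chi(V)\subseteq\T_+\},\qquad K^\triangleleft=\{g\in G:\ \chi(g)\in\T_+\mbox{ for all }\chi\in K\}.$$
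A character is continuous iff it maps some neighborhood of $0$ into $\T_+$, and $K$ is equicontinuous iff $K^\triangleleft$ is a neighborhood of $0$. If the neighborhoods of this form are a basis at $0$, then $G$ is {\bf locally quasi-convex}. Locally convex spaces have this property, and it passes to subgroups and products. A subgroup $S$ of $G$ is {\bf dually embedded} if each of its continuous characters extends to a continuous character of $G$. We say that $G$ has the {\bf extension property} if all its subgroups are dually embedded.

By a {\bf class} we always mean a class $\cG$ of maximally almost periodic groups which contains $\T$ and is stable under topological isomorphisms, subgroups and products. Two group topologies on $G$ are {\bf compatible} if they have the same continuous characters. Let $(G,\tau)\in\cG$. If there is a finest topology $\mu$ which is compatible with $\tau$ and satisfies $(G,\mu)\in\cG$, it is called the {\bf $\cG$-Mackey topology}; if $\mu=\tau$, the group is called {\bf $\cG$-Mackey}. We say that {\bf the Mackey--Arens theorem holds in $\cG$} if every group in $\cG$ has a $\cG$-Mackey topology.

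Compatible group topologies were first studied by Varopoulos \cite{V}, who worked with locally precompact groups. Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMT} proposed the class of all locally quasi-convex groups. In this class both of the facts above turned out to fail. Metrizable groups which are not Mackey were found in \cite{DMT}, and Au{\ss}enhofer and de la Barrera Mayoral \cite{AB} showed that even the integers with a $p$-adic topology are an example. Later Au{\ss}enhofer \cite{A18} and Gabriyelyan \cite{G18} proved that the free abelian group over a convergent sequence has no Mackey topology at all. We refer to \cite{AD} and \cite{G22} for further developments.

On the positive side, Barr and Kleisli \cite{BK} showed that the extension property is equivalent to the existence of Mackey topologies which depend functorially on the group. By a theorem of Banaszczyk \cite{B}, nuclear groups have the extension property. So the Mackey--Arens theorem holds in the class of nuclear groups, which contains the locally compact groups and the nuclear locally convex spaces.

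The problem of deciding for a given class whether Mackey topologies exist is formulated in \cite[\S1.1]{ABDM}. The results just quoted suggest three questions. Suppose that the Mackey--Arens theorem holds in $\cG$.
\begin{enumerate}
\item Must the groups in $\cG$ have the extension property?
\item Must the metrizable groups in $\cG$ be $\cG$-Mackey? Must they be locally quasi-convex?
\item Must the groups in $\cG$ be nuclear?
\end{enumerate}

We show that the answer to (1) is always positive (Theorem \ref{MAext}). The answer to both parts of (2) is positive as soon as $\cG$ contains the nuclear Fr\'echet space
$$\sS=\{y\in\R^\N:\ \sup\nolimits_n n^j|y_n|<\infty\mbox{ for all }j\in\N\}$$
(Corollary \ref{paradigm}). For (3) we need two more notions. A {\bf covering group} of $G$ is a group which admits a continuous open homomorphism onto $G$ with discrete kernel; it is locally isomorphic to $G$. We call $\cG$ {\bf local} if every locally quasi-convex covering group of a member of $\cG$ is again a member. We call $\cG$ {\bf metrizably generated} if each member embeds in a product of metrizable members. The locally quasi-convex groups, the nuclear groups, and the subgroups of products of locally compact groups are examples of local, metrizably generated classes. Our main result (Theorem \ref{main}) is the following.

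\medskip
{\em Let $\cG$ be a local, metrizably generated class which consists of locally quasi-convex groups or contains $\sS$. Then the Mackey--Arens theorem holds in $\cG$ if and only if all groups in $\cG$ are nuclear.}
\medskip

The topologies on $\Z$ constructed in \cite{AB} show that some hypothesis on $\cG$ is needed in (2) and in (3); see Remark \ref{needed}.

Behind the main result is a statement about a single group (Corollary \ref{converse}): {\em a metrizable group $G$ is nuclear iff all covering groups of $G\times\sS$ have the extension property.} Its closest predecessors concern vector spaces. Kalton \cite{K} proved that a complete metrizable vector space with the Hahn--Banach extension property is locally convex. M.~and W.~Banaszczyk \cite{BB} proved that a metrizable locally convex space in which all closed subgroups are weakly closed is nuclear (see also \cite[\S6]{B}).

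\vspace{0.3cm}

Let us outline the proofs. If $S$ is a subgroup of $G$, then the shear $(g,x)\mapsto(g+x,x)$ of $G\times S$ transforms a suitable product topology into a compatible one. The supremum of the two topologies makes every continuous character of $S$ continuous. This settles (1). For (2) we attach a rapidly decreasing sequence in $\sS$ to a sequence in $G$. Continuity of a character of the subgroup which they generate then has to be tested only on combinations whose coefficients obey prescribed bounds, and these can be controlled by a recursive choice.

For (3) we show that a non-nuclear locally quasi-convex group contains, arbitrarily close to $0$, long families which satisfy a lower $\ell^1$-estimate with a constant of polynomial size. In a covering group these families generate lattices in a Banach space. We choose the covering for which the order of the polynomial is almost minimal. A sparse sublattice then has more characters than a given equicontinuous set can induce. Comparing lattices by means of volumes is the method of \cite{BB} and \cite{B}. The choice of the covering and the $\ell^1$-estimates are what allow us to use it without a linear structure.

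\section{Mackey topologies and the extension of characters}

In this section we characterize the classes in which the Mackey--Arens theorem holds, without any further hypothesis.

Let $\cG$ be a class. If $D$ is a point-separating group of characters of a group $S$, then the initial topology $\sigma(S,D)$ is induced by an embedding in $\T^D$. Hence $(S,\sigma(S,D))\in\cG$. The dual of this group is $D$, by \cite{CR}. Using diagonal embeddings one sees also that if $(G,\tau_i)\in\cG$ for all $i$, then $(G,\sup_i\tau_i)\in\cG$.

The implications $(3)\Rightarrow(2)\Leftrightarrow(1)$ below are known (cf.\ \cite{BK}, \cite{CMT}). What is new is that (3) follows without any assumption of functoriality.

\begin{theorem}\label{MAext}
For a class $\cG$ the following are equivalent:
\begin{enumerate}
\item The Mackey--Arens theorem holds in $\cG$.
\item If $(G,\tau_1),(G,\tau_2)\in\cG$ and $\tau_1,\tau_2$ are compatible, then $\tau_1\vee\tau_2$ is compatible with them.
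\item Every group in $\cG$ has the extension property.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: The topology $\tau_1\vee\tau_2$ lies between $\tau_1$ and the $\cG$-Mackey topology.

$(2)\Rightarrow(1)$: Given $(G,\tau)\in\cG$, let $\mu$ be the supremum of all topologies $\nu$ compatible with $\tau$ for which $(G,\nu)\in\cG$. A $\mu$-continuous character maps a basic neighborhood of $0$ into $\T_+$. So it is continuous for the supremum of finitely many such $\nu$, and by (2) it is $\tau$-continuous.

$(3)\Rightarrow(2)$: The group $(G,\tau_1\vee\tau_2)$ is the diagonal of $(G,\tau_1)\times(G,\tau_2)$. By (3), each of its continuous characters is the sum of a $\tau_1$-continuous and a $\tau_2$-continuous one.

$(2)\Rightarrow(3)$: Let $S$ be a subgroup of $(G,\tau)\in\cG$, and let $D=\{\chi|_S:\chi\in G^\wedge\}$. On $G\times S$ consider $\tau_1=\tau\times\sigma(S,D)$, and let $\tau_2$ be the inverse image of $\tau_1$ under the automorphism
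$$\Theta:G\times S\to G\times S,\qquad (g,x)\mapsto(g+x,x).$$
Both topologies give groups in $\cG$. The $\tau_1$-continuous characters are the pairs $(\chi,\psi)\in G^\wedge\times D$, and $(\chi,\psi)\circ\Theta=(\chi,\chi|_S+\psi)$. So composition with $\Theta$ maps $G^\wedge\times D$ onto itself, which means that $\tau_1$ and $\tau_2$ are compatible.

The maps $(g,x)\mapsto g$ and $(g,x)\mapsto g+x$ into $(G,\tau)$ are continuous for $\tau_1$ and $\tau_2$, respectively. Their difference $(g,x)\mapsto x$ is therefore a continuous map from $(G\times S,\tau_1\vee\tau_2)$ to $(S,\tau|_S)$. For $\phi\in(S,\tau|_S)^\wedge$ it follows that $(0,\phi)$ is continuous for $\tau_1\vee\tau_2$. Now (2) yields $\phi\in D$.
\end{proof}

\begin{example}
The unit vectors $e_n$ generate a discrete subgroup $S$ of $\ell^2$. They converge weakly to $0$, so the character $e_n\mapsto\frac12+\Z$ of $S$ does not extend. The proof above shows that the locally quasi-convex group $\ell^2\times(S,\sigma(S,D))$ has no Mackey topology. This is a short alternative to the examples of \cite{A18} and \cite{G18}.
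\end{example}

\begin{example}\label{Zclass}
Let $\tau$ be any maximally almost periodic group topology on $\Z$. Then the Mackey--Arens theorem holds in the smallest class containing $(\Z,\tau)$.

Indeed, let $\phi$ be a continuous character of a subgroup $S$ of $(\Z,\tau)^I\times\T^J$; we have to extend it. Since $\T_+$ contains no non-trivial subgroup, $\phi$ factors continuously through the projection of $S$ to a finite subproduct. So we may assume that $I$ and $J$ are finite and, extending by continuity, that $S$ is closed. After subtracting a character of $\T^J$, we may assume that $\phi$ vanishes on $S\cap\T^J$. The projection along the compact group $\T^J$ is a closed map, so $\phi$ factors continuously through it. Thus we may take $J=\emptyset$.

Every automorphism of $\Z^I$ is a homeomorphism of $(\Z,\tau)^I$. By the elementary divisor theorem we may therefore assume that $S=\prod_{i\in I}a_i\Z$, and it suffices to treat one factor $a\Z\neq\{0\}$. Its closure has finite index, hence is open. A continuous character of $a\Z$ extends to this closure, and any further extension to $\Z$ is continuous.
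\end{example}

\section{Weakly continuous homomorphisms on metrizable groups}

We turn to question (2). A homomorphism $f:M\to G$ is {\bf weakly continuous} if $\chi\circ f$ is continuous for every $\chi\in G^\wedge$. A {\bf seminorm} on a group is a non-negative, even, subadditive function which vanishes at $0$. Every group topology is generated by bounded seminorms, and a first countable one by a single seminorm.

\begin{theorem}\label{weakcont}
Let $G$ be a topological group such that $G\times\sS$ has the extension property. Let $M$ be a first countable, not necessarily Hausdorff, topological group. Then every weakly continuous homomorphism $f:M\to G$ is continuous.
\end{theorem}

\begin{proof}
Let $|\cdot|$ be a seminorm which generates the topology of $M$. The letter $W$ will denote neighborhoods of $0$ in $M$. With a null sequence $(x_n)$ in $M$ we associate the elements
$$a_n=(f(x_n),2^{-n}e_n)\in G\times\sS\qquad(n\in\N),$$
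where $e_n$ is the $n$-th unit vector. They generate freely a subgroup $S$. Since $2^{-n}e_n\to0$ in $\sS$ and $f$ is weakly continuous, every continuous character of $G\times\sS$ tends to $0$ along $(a_n)$. So the extension property gives:
\begin{equation}\label{star}
\mbox{for $t\in\T\setminus\{0\}$, the character of $S$ which maps every $a_n$ to $t$ is discontinuous.}
\end{equation}
For a finitely supported sequence $k=(k_n)$ of integers put $\|k\|=\sup_n2^{-n}|k_n|$. Then $\sum k_na_n\mapsto\|k\|$ is a continuous seminorm on $S$, and $\sum4^{-n}|k_n|\le\|k\|$.

Assume that $f$ is not continuous. Then there is a bounded continuous seminorm $p$ on $G$ for which $p\circ f$ is not continuous at $0$. For $B\subseteq G$ let $\beta(B)$ be the infimum of all $\eps>0$ such that $B$ can be covered by finitely many $p$-balls of radius $\eps$. For $k\in\Z$ we put
$$b(k)=\inf_W\beta(kf(W)),\qquad\mbox{where }kf(W)=\{kf(x):x\in W\}.$$
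Since $\beta(B+B')\le\beta(B)+\beta(B')$ and multiplication by an integer is continuous on $M$, we have
\begin{equation}\label{bprop}
b(k+l)\le b(k)+b(l),\qquad b(kl)\le b(k)\qquad(k,l\in\Z).
\end{equation}
Moreover, $b(k)=0$ if $p\circ(kf)$ is continuous.

\medskip
\noindent\underline{Claim 1:} $b(1)>0$.

Suppose that $b(1)=0$. Let $X$ be the completion of $G/p^{-1}(0)$ with respect to $p$; we do not distinguish elements of $G$ from their images in $X$. Let $C$ be the intersection of the closures in $X$ of all the sets $f(W)$. This is a closed and totally bounded subgroup, so it is compact. There is a null sequence $(y_n)$ in $M$ with $\inf_np(f(y_n))>0$. As $b(1)=0$, the sequence $(f(y_n))$ is totally bounded. It therefore has a cluster point $z\in X$, and $z\in C\setminus\{0\}$.

Choose $\gamma\in C^\wedge$ with $\gamma(z)\ne0$, and a null sequence $(x_n)$ in $M$ with $p(f(x_n)-z)\le4^{-n}$. Then
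$$p\Big(\sum k_nz\Big)\le p\Big(\sum k_nf(x_n)\Big)+\|k\|,$$
so the homomorphism $S\to C$ which maps every $a_n$ to $z$ is continuous. Its composition with $\gamma$ contradicts \eqref{star}.

\medskip
\noindent\underline{Claim 2:} After changing $f$ and $p$ we may assume that one of the following holds:
\begin{enumerate}
\item[(I)] $b(k)=b(1)$ for all $k\neq0$;
\item[(II)] $p\circ(qf)$ is continuous for some prime $q$.
\end{enumerate}

If (I) fails, there are $Q\in\N$ and a neighborhood $W_0$ with $\beta(Qf(W_0))<b(1)$. Multiplying $|\cdot|$ by a constant, we arrange that $|x|<1$ implies $x\in W_0$. Define
$$p'(g)=\inf_{x\in M}\big(p(g-Qf(x))+|x|\big)\qquad(g\in G).$$
This is a seminorm with $p'\le p$ and $p'(Qf(x))\le|x|$. If $p'\circ f$ were continuous, then for each $\eps\in(0,1)$ some $f(W)$ would be contained in $Qf(W_0)+\{g:p(g)<\eps\}$. This would give $b(1)\le\beta(Qf(W_0))+\eps$, which is false for small $\eps$. So the integers $k$ for which $p'\circ(kf)$ is continuous form a subgroup $d\Z$ with $d\ge2$. Let $q$ be a prime divisor of $d$, and replace $(f,p)$ by $(\frac dqf,p')$. The new homomorphism is weakly continuous, $p\circ f$ is still discontinuous, and (II) holds. This proves Claim 2.

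\medskip
Claim 1 applies to the new pair as well. We fix $c$ with $0<2c<b(1)$. Let $R_n=\Z\cap[-2^n,2^n]$ in case (I), and $R_n=\{0,\dots,q-1\}$ in case (II). In both cases $b(r)>2c$ for $r\in R_n\setminus\{0\}$. In case (II) this follows from \eqref{bprop}, because $b(q)=0$ and $r$ is invertible modulo $q$.

\medskip
\noindent\underline{Claim 3:} There are $x_n\in M$ with $|x_n|\le\frac1n$, and with $p(qf(x_n))\le4^{-n}$ in case (II), such that
\begin{equation}\label{sep}
p\Big(\sum_{i=1}^nr_if(x_i)\Big)\ge c\qquad\mbox{whenever }r_i\in R_i\mbox{ and }r_n\ne0.
\end{equation}

Suppose that $x_1,\dots,x_{n-1}$ have been chosen, and let $F$ be the finite set of all sums $\sum_{i<n}r_if(x_i)$ with $r_i\in R_i$. Take $W$ so small that every sum of at most $|R_n|$ elements of $W$ satisfies the smallness conditions imposed on $x_n$. Fix $N>|R_n|\,|F|$. For every $r\in R_n\setminus\{0\}$ we have $\beta(rf(W))>2c$. So there are $w_{r,1},\dots,w_{r,N}\in W$ such that the points $rf(w_{r,j})$ have mutual $p$-distances at least $2c$. Consider
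$$x=\sum_{r\in R_n\setminus\{0\}}w_{r,j(r)},$$
where the indices $j(r)$ are independent and uniformly distributed in $\{1,\dots,N\}$. Fix $r$ and $g\in F$. When the other indices are given, at most one value of $j(r)$ leads to $p(g+rf(x))<c$. So the probability that this inequality holds for some $r$ and some $g$ is at most $|R_n|\,|F|/N<1$. Any $x$ for which it never holds can serve as $x_n$. This proves Claim 3.

\medskip
Consider the group $S$ associated with this sequence. In case (I), by \eqref{sep}, the conditions $\|k\|\le1$ and $p(\sum k_nf(x_n))<c$ imply $k=0$. Thus $S$ is discrete, contrary to \eqref{star}.

In case (II), suppose that $\|k\|<\frac c2$ and $p(\sum k_nf(x_n))<\frac c2$. Write $k_n=r_n+ql_n$ with $r_n\in R_n$. Then $|l_n|\le|k_n|$, and hence
$$p\Big(\sum r_nf(x_n)\Big)<\frac c2+\sum4^{-n}|l_n|<c.$$
By \eqref{sep}, all $r_n$ vanish. So the character which maps every $a_n$ to $\frac1q+\Z$ is zero on a neighborhood of $0$ in $S$. This again contradicts \eqref{star}.
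\end{proof}

The first consequence is a counterpart of Kalton's theorem \cite{K}. It does not require completeness.

\begin{corollary}\label{lqc}
If $G$ is metrizable and $G\times\sS$ has the extension property, then $G$ is locally quasi-convex.
\end{corollary}

\begin{proof}
Let $(V_n)$ be a neighborhood basis at $0$, and let $M$ be the group $G$ with the topology of uniform convergence on the sets $V_n^\triangleright$. This topology is first countable, locally quasi-convex and coarser than the given one, and it makes every $\chi\in G^\wedge$ continuous. By Theorem \ref{weakcont} the identity $M\to G$ is continuous, so the two topologies coincide.
\end{proof}

\begin{corollary}\label{paradigm}
Let $\cG$ be a class which contains $\sS$ and in which the Mackey--Arens theorem holds. Then every metrizable group in $\cG$ is locally quasi-convex and $\cG$-Mackey.
\end{corollary}

\begin{proof}
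By Theorem \ref{MAext}, $G\times\sS$ has the extension property for every $G\in\cG$. So Corollary \ref{lqc} gives the first assertion. If $\tau$ is metrizable and compatible with $\nu$, and $(G,\nu)\in\cG$, then Theorem \ref{weakcont} applies to the identity $(G,\tau)\to(G,\nu)$. Hence $\nu\le\tau$.
\end{proof}

\section{Independent families in non-nuclear groups}

The purpose of this section is to extract a finite-dimensional consequence from the failure of nuclearity. We first recall the definition. For symmetric convex subsets $X,Y$ of a real vector space, the Kolmogorov width $d_k(X,Y)$ is the infimum of all $\delta>0$ such that $X\subseteq\delta Y+L$ for some linear subspace $L$ of dimension less than $k$.

\begin{definition}[Banaszczyk; {\cite[(7.1)]{B}}]\label{defnuc}
A group $G$ is {\bf nuclear} if for every neighborhood $U$ of $0$, every $c>0$ and every $n\in\N$ there are a real vector space $E$, symmetric convex sets $X,Y\subseteq E$ with $d_k(X,Y)\le ck^{-n}$ for all $k\in\N$, a subgroup $\Lambda$ of $E$ and a homomorphism $\pi:\Lambda\to G$, such that $\pi(\Lambda\cap X)$ is a neighborhood of $0$ and $\pi(\Lambda\cap Y)\subseteq U$.
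\end{definition}

We shall use the following known facts.
\begin{enumerate}
\item[(N1)] Locally compact groups and nuclear locally convex spaces are nuclear groups. Subgroups and products of nuclear groups, and groups locally isomorphic to nuclear groups, are nuclear \cite[\S7]{B}.
\item[(N2)] Nuclear groups are locally quasi-convex and have the extension property \cite[\S8]{B}.
\item[(N3)] Every nuclear group embeds in a product of metrizable nuclear groups \cite[\S21]{A99}.
\end{enumerate}

\begin{notation}
Let $\eta>0$. Vectors $y_1,\dots,y_m$ of a normed space are called {\bf $\eta$-independent} if
$$\Big\|\sum a_iy_i\Big\|\ge\eta\sum|a_i|\qquad\mbox{for all }a\in\R^m.$$
Let $K\subseteq G^\wedge$ be non-empty and equicontinuous. For $g\in G$ we define $\tilde g\in\ell^\infty(K)$ by letting $\tilde g(\chi)$ be the representative of $\chi(g)$ in $(-\frac12,\frac12]$. A family $x=(x_1,\dots,x_m)$ in $K^\triangleleft$ is {\bf $(K,\eta)$-independent} if $\tilde x_1,\dots,\tilde x_m$ are $\eta$-independent in $\ell^\infty(K)$. For any family $x$ in $K^\triangleleft$ we denote by
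$$P_K(x)\subseteq[-\tfrac14,\tfrac14]^m$$
the closed symmetric convex hull of the points $(\tilde x_1(\chi),\dots,\tilde x_m(\chi))$, $\chi\in K$.
\end{notation}

The support function of $P_K(x)$ is $a\mapsto\|\sum a_i\tilde x_i\|$. Consequently a subfamily $(x_i)_{i\in I}$ is $(K,\eta)$-independent iff the coordinate projection $\pr_IP_K(x)$ contains the cube $[-\eta,\eta]^I$.

The next lemma is an elementary volume version of the Sauer--Shelah lemma. Much stronger results of this kind can be found in \cite{RV}.

\begin{lemma}\label{volume}
Let $x=(x_1,\dots,x_m)$ be a family in $K^\triangleleft$ and let $0<\eta\le\frac12$. If every $(K,\eta)$-independent subfamily has at most $h$ members, then
$$\vol P_K(x)\le2^m(2\eta)^{m-h}.$$
\end{lemma}

\begin{proof}
Put $P=P_K(x)$ and $t=2\eta$. For a compact convex set $Q\subseteq\R^J$ and $j\in J$ let
$$Q^+=Q\cap(Q-te_j),\qquad Q^-=\pr_{J\setminus\{j\}}Q.$$
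A line parallel to $e_j$ meets $Q$ in an interval whose length exceeds that of its intersection with $Q^+$ by at most $t$. So $\vol Q\le\vol Q^++t\vol Q^-$. Here each volume is taken in the ambient coordinate space, and the one-point space $\R^\emptyset$ has volume $1$. Applying this to $P$ for $j=1,\dots,m$ in turn, we obtain
$$\vol P\le\sum_{I\subseteq\{1,\dots,m\}}t^{m-|I|}\vol P_I,$$
where $P_I\subseteq\R^I$ results from the operation $+$ at the indices in $I$ and the operation $-$ at the others.

By convexity $Q^++[0,t]e_j\subseteq Q$, and induction gives $P_I+[0,t]^I\subseteq\pr_IP$. In particular $\vol P_I\le1$. If $P_I\neq\emptyset$, then the symmetric convex set $\pr_IP$ contains a translate of $[-\eta,\eta]^I$, and hence this cube itself. So $|I|\le h$ for every non-zero term of the sum. As $t\le1$, the assertion follows.
\end{proof}

\begin{definition}
For a topological group $G$ let $\cA(G)$ be the set of all real $A>0$ with the following property. There is a non-empty equicontinuous set $K\subseteq G^\wedge$ such that every neighborhood $V\subseteq K^\triangleleft$ of $0$ contains, for infinitely many $m$, a $(K,m^{-A})$-independent family with $m$ members.
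\end{definition}

\begin{proposition}\label{nonnuclear}
If $G$ is locally quasi-convex and not nuclear, then $\cA(G)\ne\emptyset$.
\end{proposition}

\begin{proof}
We assume that $\cA(G)=\emptyset$ and verify Definition \ref{defnuc} for given $U$, $c$ and $n$. We may suppose that $U=K^\triangleleft$ with $K$ non-empty and equicontinuous. Put $A=2n+2$. There is a neighborhood $V\subseteq U$ of $0$ which, for large $m$, contains no $(K,m^{-A})$-independent family with $m$ members. Let $F\subseteq\ell^\infty(K)$ be the linear span of $\{\tilde g:g\in G\}$, let $B$ be the closed unit ball of $F$, and let $X_0$ be the symmetric convex hull of $\{\tilde g:g\in V\}$. We first estimate the widths $d_k(X_0,B)$, taken in $F$.

Suppose that $d_k(X_0,B)>\delta>0$. Then we can choose $x_1,\dots,x_k\in V$ successively so that each $\tilde x_j$ has distance greater than $\delta$ from the span of its predecessors. Take a linear functional $f_j$ of norm $1$ which vanishes on these predecessors and satisfies $f_j(\tilde x_j)>\delta$. The vectors $(f_j(\tilde x_i))_{i\le k}$ belong to $P_K(x)$, as one sees from the support function, and they are the rows of a triangular matrix. Their symmetric convex hull shows that
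$$\vol P_K(x)\ge\frac{(2\delta)^k}{k!}\ge\Big(\frac{2\delta}{k}\Big)^k.$$
Let $\eta=(k/2)^{-A}$. For large $k$, the choice of $V$ implies that every $(K,\eta)$-independent subfamily has at most $k/2$ members. By Lemma \ref{volume}, $\vol P_K(x)\le2^k(2\eta)^{k/2}$. Hence $\delta\le k\sqrt{2\eta}\le2^{n+2}k^{-n}$. Since $X_0\subseteq B$, there is a constant $C>0$ such that $d_k(X_0,B)\le Ck^{-n}$ for all $k$.

Fix an integer $t\ge4C/c$. Let $E$ be the real vector space with basis $(e_g)_{g\in G}$, and let $\Lambda$ be the subgroup generated by this basis. Define the homomorphism $\pi:\Lambda\to G$ by $\pi(e_g)=g$, and the linear surjection $T:E\to F$ by $Te_g=\tilde g$. We put
$$X=T^{-1}(\tfrac1tX_0),\qquad Y=T^{-1}(\tfrac14B).$$
Then $d_k(X,Y)\le\frac4td_k(X_0,B)\le ck^{-n}$. For $\lambda\in\Lambda$ and $\chi\in K$ we have $\chi(\pi(\lambda))=(T\lambda)(\chi)+\Z$, so $\pi(\Lambda\cap Y)\subseteq K^\triangleleft=U$.

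Finally, the elements $g$ with $g,2g,\dots,tg\in V$ form a neighborhood of $0$. For such a $g$ we have $\|\tilde g\|\le\frac1{4t}$, and therefore $t\tilde g=\widetilde{tg}\in X_0$. Thus $e_g\in\Lambda\cap X$, and $\pi(\Lambda\cap X)$ is a neighborhood of $0$.
\end{proof}

\section{Constructing discrete subgroups of covering groups}

We now use the families found in the preceding section to build a discrete subgroup which is not dually embedded. The first lemma supplies the covering groups.

\begin{lemma}\label{cover}
Let $G$ be metrizable and locally quasi-convex, and let $A\in\cA(G)$. Then there are a metrizable locally quasi-convex covering group $H$ of $G$, a Banach space $E$ and a continuous homomorphism $T:H\to E$ with the following property: every neighborhood of $0$ in $H$ contains, for infinitely many $m$, elements $x_1,\dots,x_m$ such that $Tx_1,\dots,Tx_m$ are $m^{-A}$-independent.
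\end{lemma}

\begin{proof}
Let $K$ witness that $A\in\cA(G)$. Put $E=\ell^\infty(K)$ and
$$H=\{(g,y)\in G\times E:\ y(\chi)+\Z=\chi(g)\mbox{ for all }\chi\in K\}.$$
As a subgroup of $G\times E$, the group $H$ is metrizable and locally quasi-convex. The first projection $H\to G$ has the section $g\mapsto(g,\tilde g)$, which is continuous at $0$ because $K$ is equicontinuous. So this projection is surjective and open. Its kernel consists of the pairs $(0,y)$ with $y$ integer-valued, and is discrete. Let $T$ be the second projection. If $V$ is a neighborhood of $0$ in $H$, then $\{g\in K^\triangleleft:(g,\tilde g)\in V\}$ is one in $G$. The last assertion now follows from the choice of $K$.
\end{proof}

\begin{lemma}\label{modF}
Let $F$ be a subspace of finite dimension $d$ in a normed space $E$. Among any $d+1$ disjoint subfamilies of an $\eta$-independent family in $E$, there is one whose image in $E/F$ is $\eta$-independent.
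\end{lemma}

\begin{proof}
Otherwise we find, for $j=0,\dots,d$, a linear combination $u_j$ of the $j$-th subfamily whose coefficients have $\ell^1$-norm $1$, and $v_j\in F$ with $\|u_j-v_j\|<\eta$. There are reals $c_j$ with $\sum|c_j|=1$ and $\sum c_jv_j=0$. Then $\|\sum c_ju_j\|<\eta$, although the coefficients of this combination have $\ell^1$-norm $1$.
\end{proof}

The following is the counting argument familiar from the Minkowski--Hlawka theorem.

\begin{lemma}\label{sublattice}
Let $R\ge1$, and let $N$ be the number of points $k\in\Z^m$ with $\sum|k_i|\le R$. There is a subgroup $\Lambda$ of $\Z^m$, of index at most $2N$, such that $\sum|k_i|>R$ for all $k\in\Lambda\setminus\{0\}$. Moreover,
$$N\le(2m+1)^R\qquad\mbox{and}\qquad N\le\frac{(2R+m)^m}{m!}.$$
\end{lemma}

\begin{proof}
Choose a prime $q$ with $N<q\le2N$. As $N>R$, each of the $N-1$ non-zero points under consideration is non-zero modulo $q$. It is therefore annihilated by exactly $q^{m-1}$ of the $q^m$ homomorphisms $\Z^m\to\Z/q\Z$. So one of these homomorphisms annihilates none of them, and we take its kernel for $\Lambda$.

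The first estimate holds because each of the $N$ points is a sum of $\lfloor R\rfloor$ vectors from $\{0,\pm e_1,\dots,\pm e_m\}$. For the second, observe that the unit cubes centered at these points lie in the $\ell^1$-ball of radius $R+\frac m2$.
\end{proof}

\begin{theorem}\label{discrete}
Let $G$ be a metrizable locally quasi-convex group which is not nuclear. Then some metrizable locally quasi-convex covering group of $G$ contains a discrete subgroup which is not dually embedded.
\end{theorem}

\begin{proof}
Let $\cA$ be the union of the sets $\cA(G')$, where $G'$ runs through all metrizable locally quasi-convex covering groups of $G$. By Proposition \ref{nonnuclear}, $\cA\neq\emptyset$. If $\inf\cA<1$, we choose $A\in\cA$ with $A<1$. Otherwise we choose $A\in\cA$ with $A<\inf\cA+\frac14$. Take $G'$ with $A\in\cA(G')$, and apply Lemma \ref{cover} to $G'$ to obtain $H$, $E$ and $T$. A composition of coverings is a covering, so $\cA(H)\subseteq\cA$. Hence
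\begin{equation}\label{choice}
\mbox{either}\quad A<1,\qquad\mbox{or}\quad A\ge1\ \mbox{ and }\ A-\tfrac14\notin\cA(H).
\end{equation}

\medskip
\noindent\underline{Claim:} Let $K\subseteq H^\wedge$ be non-empty and equicontinuous, and let $F\subseteq E$ be a finite-dimensional subspace. Then there is a finitely generated subgroup $S$ of $H$ such that
\begin{enumerate}
\item[(a)] $\dist(Tg,F)\ge1$ for all $g\in S\setminus\{0\}$;
\item[(b)] some character of $S$ is not the restriction of an element of $K$.
\end{enumerate}

\noindent\underline{Proof of the claim:} If $A<1$, let $V=K^\triangleleft$. If $A\ge1$, we use \eqref{choice} to choose a neighborhood $V\subseteq K^\triangleleft$ of $0$ and $h_0\in\N$ such that, for $h\ge h_0$, there is no $(K,h^{-A+1/4})$-independent family in $V$ with $h$ members.

Let $d=\dim F$. For arbitrarily large $n$ there are $n$ elements of $V$ whose images under $T$ are $n^{-A}$-independent. Put $m=\lfloor n/(d+1)\rfloor$ and $R=n^A$. Then $R\le Cm^A$ for large $n$, where $C$ does not depend on $n$. By Lemma \ref{modF} there is a family $x=(x_1,\dots,x_m)$ in $V$ with
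\begin{equation}\label{lower}
\dist\Big(\sum a_iTx_i,\,F\Big)\ge\frac1R\sum|a_i|\qquad\mbox{for all }a\in\R^m.
\end{equation}
Take $N$ and $\Lambda$ from Lemma \ref{sublattice}, and put $S=\{\sum k_ix_i:k\in\Lambda\}$. By \eqref{lower}, the natural map $\Lambda\to S$ is an isomorphism and (a) holds.

Assume that (b) fails, and write $P=P_K(x)$. We identify the character group of $\Z^m$ with $\T^m$. Every $\chi\in K$ defines the character $k\mapsto\chi(\sum k_ix_i)$ of $\Z^m$, which lies in the image of $P$ in $\T^m$. By assumption, every element of $\T^m$ agrees on $\Lambda$ with a character of this form. The annihilator of $\Lambda$ in $\T^m$ has at most $2N$ elements. So $\T^m$ is covered by at most $2N$ translates of the image of $P$, and
\begin{equation}\label{covering}
2N\vol P\ge1.
\end{equation}
We show that this is impossible when $n$, and with it $m$, is large.

Let $A<1$. Then $N\le(2m+1)^{Cm^A}=e^{o(m)}$, while $\vol P\le2^{-m}$ because $P\subseteq[-\frac14,\frac14]^m$. This contradicts \eqref{covering}.

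Let $A\ge1$. The second estimate in Lemma \ref{sublattice} and the inequality $m!\ge(m/e)^m$ give
$$N\le\big(e(2C+1)m^{A-1}\big)^m=m^{(A-1+o(1))m}.$$
Put $\eta=m^{-A+1/2}$ and $\gamma=(A-\frac12)/(A-\frac14)\in(0,1)$. If $x$ has a $(K,\eta)$-independent subfamily with $h\ge h_0$ members, then $\eta<h^{-A+1/4}$ by the choice of $V$, that is, $h<m^\gamma$. For large $m$ we have $m^\gamma\ge h_0$ and $\eta\le\frac12$, so Lemma \ref{volume} yields
$$\vol P\le2^m(2\eta)^{m-m^\gamma}=m^{(-A+\frac12+o(1))m}.$$
Therefore $2N\vol P\le m^{(-\frac12+o(1))m}$, which again contradicts \eqref{covering}. The claim is proved.

\medskip
Since $H$ is metrizable, $H^\wedge$ is the union of a sequence $(K_j)$ of non-empty equicontinuous sets. We construct subgroups $S_j$ recursively, by applying the claim to $K_j$ and to the linear span $F_j$ of $T(S_1+\dots+S_{j-1})$, where $F_1=\{0\}$. Let $\phi_j$ be a character of $S_j$ as in (b). If $g_i\in S_i$ for $i\le j$ and $g_j\ne0$, then
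$$\|T(g_1+\dots+g_j)\|\ge\dist(Tg_j,F_j)\ge1.$$
So the sum $S_\infty=\sum_jS_j$ is direct, and it is discrete because $T$ is continuous. Let $\phi$ be the character of $S_\infty$ which agrees with $\phi_j$ on $S_j$ for every $j$. A continuous extension of $\phi$ to $H$ would belong to some $K_j$ and would extend $\phi_j$, which is impossible.
\end{proof}

Together with Section 3, this gives the converse of Banaszczyk's extension theorem.

\begin{corollary}\label{converse}
For a metrizable group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is nuclear.
\item Every covering group of $G\times\sS$ has the extension property.
\item $G$ is locally quasi-convex, and in every locally quasi-convex covering group of $G$ all discrete subgroups are dually embedded.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1)\Rightarrow(2)$ follows from (N1) and (N2). Assume (2). Then $G$ is locally quasi-convex by Corollary \ref{lqc}. If $H$ is a covering group of $G$, then $H\times\sS$ has the extension property, and so has its subgroup $H$. This gives (3). Finally, $(3)\Rightarrow(1)$ is Theorem \ref{discrete}.
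\end{proof}

\begin{theorem}\label{main}
Let $\cG$ be a local class which consists of locally quasi-convex groups or contains $\sS$. If the Mackey--Arens theorem holds in $\cG$, then every metrizable group in $\cG$ is nuclear. If $\cG$ is metrizably generated, the following are equivalent:
\begin{enumerate}
\item The Mackey--Arens theorem holds in $\cG$.
\item Every group in $\cG$ has the extension property.
\item Every group in $\cG$ is nuclear.
\end{enumerate}
When these conditions hold, every metrizable group in $\cG$ is $\cG$-Mackey.
\end{theorem}

\begin{proof}
Suppose that the Mackey--Arens theorem holds in $\cG$, and let $G\in\cG$ be metrizable. Then $G$ is locally quasi-convex, by hypothesis or by Corollary \ref{paradigm}. Its locally quasi-convex covering groups belong to $\cG$, so they have the extension property by Theorem \ref{MAext}. By Theorem \ref{discrete}, $G$ is nuclear.

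If $\cG$ is metrizably generated, this and (N1) give $(1)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is (N2), and $(2)\Rightarrow(1)$ is part of Theorem \ref{MAext}. Under (3), the group $G\times\sS$ is nuclear for every $G\in\cG$. So the last assertion follows from Theorem \ref{weakcont}, as in the proof of Corollary \ref{paradigm}.
\end{proof}

By (N1) and (N3), the class of nuclear groups is local and metrizably generated, and it contains $\sS$. Hence we obtain:

\begin{corollary}
The nuclear groups form the largest local, metrizably generated class of locally quasi-convex groups in which the Mackey--Arens theorem holds. The theorem also fails in every local, metrizably generated class of maximally almost periodic groups which properly contains the nuclear groups.
\end{corollary}

For instance, the locally quasi-convex Schwartz groups \cite{ACDT} form a local class which contains non-nuclear Fr\'echet spaces. So the Mackey--Arens theorem fails in this class.

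\begin{remark}\label{needed}
Let $\lambda$ be a $p$-adic topology on $\Z$. By \cite{AB} there is a strictly finer metrizable locally quasi-convex topology $\tau$ which is compatible with $\lambda$. Let $\cG$ be the smallest class containing $(\Z,\tau)$. It is metrizably generated and consists of locally quasi-convex groups, and by Example \ref{Zclass} the Mackey--Arens theorem holds in it.

The metrizable group $(\Z,\lambda)$ is precompact, so it belongs to $\cG$, but it is not $\cG$-Mackey. Moreover, the identity $(\Z,\lambda)\to(\Z,\tau)$ is weakly continuous and not continuous. By Theorem \ref{weakcont}, $(\Z,\tau)\times\sS$ lacks the extension property; in particular $(\Z,\tau)$ is not nuclear. So the hypothesis $\sS\in\cG$ cannot be omitted in Corollary \ref{paradigm}, and locality cannot be omitted in Theorem \ref{main}. We also see that the Mackey--Arens theorem fails in every class which contains both $(\Z,\tau)$ and $\sS$.
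\end{remark}

\section{Open Questions}

The class in Remark \ref{needed} does not contain $\sS$. We have not been able to decide whether coverings are still needed when $\sS$ is available.

\begin{question}
Let $G$ be a metrizable group such that $G\times\sS$ has the extension property. Is $G$ nuclear?
\end{question}

In the proof of Theorem \ref{discrete}, metrizability serves to exhaust the dual by countably many equicontinuous sets.

\begin{question}
Let $\cG$ be a local class of locally quasi-convex groups in which the Mackey--Arens theorem holds. Are the non-metrizable members of $\cG$ nuclear as well?
\end{question}

Corollary \ref{paradigm} gives only a sufficient condition for the second of the two facts with which we began.

\begin{question}
For which local, metrizably generated classes $\cG$ is every metrizable member $\cG$-Mackey?
\end{question}

\end{document}
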